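\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbf{S}}
\newcommand{\NK}{\mathbf{S}^3\times\mathbf{S}^3}
\newcommand{\Hol}{\{U\}^\perp}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title[Hopf hypersurfaces of the nearly K\"ahler $\NK$]
{Short proofs of two theorems on Hopf hypersurfaces of the homogeneous nearly K\"ahler $\NK$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Yao proved that the homogeneous NK (nearly K\"ahler) $\NK$ has no Hopf
hypersurface with two distinct principal curvatures. They also classified the Hopf
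hypersurfaces with three distinct principal curvatures whose holomorphic distribution is
invariant under the almost product structure $P$. We give short proofs of both theorems.
The first follows from two components of the Codazzi equation, by means of a trace and a
quaternionic symmetry. The second follows from one use of the Maurer--Cartan equation and
the eigenvalues of a $2\times2$ matrix.
\end{abstract}

\maketitle

%========================================
\section{Introduction}\label{sect:1}

A connected real hypersurface $M$ of an almost Hermitian manifold, with unit normal $\xi$,
carries the {\it structure vector field} $U=-J\xi$ and the {\it holomorphic distribution}
$\Hol\subset TM$. It is a {\it Hopf hypersurface} when $U$ has geodesic integral curves.
See \cite{NR} for the theory in complex space forms and \cite{BBW} for the NK (nearly
K\"ahler) $6$-sphere. This paper concerns $\NK$, another of the four homogeneous strict NK
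$6$-manifolds in Butruille's list \cite{But}. Its structure tensors, including the almost
product structure $P$, were worked out by Bolton, Dillen, Dioos and Vrancken \cite{BDDV},
and the study of its hypersurfaces began in \cite{HYZ,HYZ2}.

Our aim is to give simple proofs of the two main theorems of Hu and Yao \cite{HY}.
The first is a nonexistence result.

\begin{theorem}\label{thm:1.1}
The homogeneous NK $\NK$ contains no Hopf hypersurface with exactly two distinct
principal curvatures.
\end{theorem}

For the second, view $\Sp^3$ as the group of unit quaternions and $\Sp^2$ as the unit sphere
of $\mathrm{Im}\,\mathbb{H}$. The following maps are isometries of the NK metric
(cf. \cite{MV,PS}):
$$
\F_1(p,q)=(q,p),\quad \F_2(p,q)=(\bar p,q\bar p),\quad
\F_{abc}(p,q)=(ap\bar c,bq\bar c),\ \ a,b,c\in\Sp^3.
$$

\begin{theorem}\label{thm:1.2}
Let $M$ be a hypersurface of the homogeneous NK $\NK$ that has three distinct principal
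curvatures and satisfies $P\Hol=\Hol$. Then, locally and up to an isometry $\F_{abc}$,
$M$ is given by one of the embeddings $f_r,f_r',f_r'':\Sp^3\times\Sp^2\to\NK$, $0<r\le1$, where
$$
f_r(x,y)=(x,\sqrt{1-r^2}+ry),\qquad f_r'=\F_1\circ f_r,\qquad f_r''=\F_2\circ f_r.
$$
\end{theorem}

\begin{remark}\label{rem:1.1}
In \cite{HY}, Theorem \ref{thm:1.2} has the further hypothesis that $M$ is Hopf. That study
was continued in \cite{YH}. Later Djori\'c \cite{Dj} and Yao, Zhang and Hu \cite{YZH} treated
the condition $P\Hol=\Hol$ by itself and showed that it leads to products
$\Sp^3\times\Sigma$, with $\Sigma$ a surface in $\Sp^3$. So neither the removal of the Hopf
hypothesis nor the statement of Proposition \ref{prop:5.1} below is new. For the contents of
\cite{Dj,YH,YZH} we rely on the survey \cite{A}, and we have not compared their arguments
with ours in detail.
\end{remark}

\begin{remark}\label{rem:1.2}
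The proofs in \cite{HY} run through the possible multiplicities and K\"ahler angles of the
eigenspaces, compute connection coefficients in adapted frames, and appeal to the results of
\cite{HYZ} on hypersurfaces whose shape operator commutes with the almost contact structure.
Here Theorem \ref{thm:1.1} is proved by a single argument with no case distinction.
Theorem \ref{thm:1.2} is proved without the Gauss equation, the Codazzi equation or the
curvature tensor. Besides textbook facts, we use only the formulas from \cite{BDDV} listed in
Section \ref{sect:2.1}.
\end{remark}

%========================================
\section{Preliminaries}\label{sect:2}

\subsection{The homogeneous NK structure on $\NK$}\label{sect:2.1}

We write the tangent vector $(pu,qv)$ at $(p,q)$ simply as $(u,v)$, where
$u,v\in\mathrm{Im}\,\mathbb{H}=\mathbb{R}^3$. In this notation the structure tensors of
\cite{BDDV} are
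\begin{gather}
J(u,v)=\tfrac1{\sqrt3}(2v-u,\,v-2u),\qquad P(u,v)=(v,u),\label{eqn:2.1}\\
g\big((u,v),(u,v)\big)=\tfrac23\big(|u|^2+|v|^2+|u-v|^2\big)
=\tfrac43\big|u-\tfrac12v\big|^2+|v|^2.\label{eqn:2.2}
\end{gather}
Thus $P$ is a symmetric involution and $PJ=-JP$. The maps $\F_1,\F_2$ are involutions, with
\begin{equation}\label{eqn:2.3}
d\F_1(u,v)=(v,u),\qquad d\F_2(u,v)=\big(-pu\bar p,\ p(v-u)\bar p\big).
\end{equation}
By \eqref{eqn:2.2} they are indeed isometries.

Let $\tilde\nabla$ be the Levi-Civita connection of $g$ and put $G(X,Y)=(\tilde\nabla_XJ)Y$.
By \cite{BDDV}, $g(G(X,Y),Z)$ is a $3$-form,
\begin{equation}\label{eqn:2.4}
\begin{gathered}
G(X,JY)=-JG(X,Y),\\
|G(X,Y)|^2=\tfrac13\big(|X|^2|Y|^2-g(X,Y)^2-g(JX,Y)^2\big),
\end{gathered}
\end{equation}
and the curvature tensor is
\begin{equation}\label{eqn:2.5}
\begin{split}
\tilde R(X,Y)Z={}&\tfrac5{12}\big[g(Y,Z)X-g(X,Z)Y\big]\\
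&+\tfrac1{12}\big[g(JY,Z)JX-g(JX,Z)JY-2g(JX,Y)JZ\big]\\
&+\tfrac13\big[g(PY,Z)PX-g(PX,Z)PY\\
&\qquad+g(JPY,Z)JPX-g(JPX,Z)JPY\big].
\end{split}
\end{equation}

\subsection{Operators on the holomorphic distribution}\label{sect:2.2}

Let $M$ be a hypersurface. The distribution $\Hol$ has rank $4$ and is $J$-invariant, and
$JU=\xi$. Write
$$
P\xi=a\xi+bU+w,\qquad w\in\Hol,\quad c:=|w|,\quad a^2+b^2+c^2=1.
$$
Then $PU=JP\xi=b\xi-aU+Jw$ and $JPU=-P\xi$. Hence, for $X\in\Hol$,
\begin{equation}\label{eqn:2.6}
\begin{aligned}
PX&=P_0X+g(X,w)\xi+g(X,Jw)U,\\
JPX&=JP_0X+g(X,Jw)\xi-g(X,w)U,
\end{aligned}
\end{equation}
where $P_0X$ denotes the $\Hol$-component of $PX$. For $X\in\Hol$ we define
$$
KX=G(X,\xi),\qquad EX=g(X,w)w+g(X,Jw)Jw,\qquad SX=(bI-aJ)P_0X.
$$
Note that $E$ is $c^2$ times the orthogonal projection onto $\Span\{w,Jw\}$.

\begin{lemma}\label{lemma:2.1}
The operator $K$ is a skew-symmetric endomorphism of $\Hol$, $S$ is a symmetric one, and
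$$
KJ=-JK,\quad K^2=-\tfrac13I,\qquad SJ=-JS,\quad S^2=(1-c^2)(I-E).
$$
\end{lemma}

\begin{proof}
By \eqref{eqn:2.4}, $G(\xi,U)=0$. Since $g(G(\cdot,\cdot),\cdot)$ is a $3$-form, $KX$ is
orthogonal to $\xi$ and $U$, and $K$ is skew-symmetric. Also by \eqref{eqn:2.4},
$KJX=-G(\xi,JX)=JG(\xi,X)=-JKX$ and $|KX|^2=\frac13|X|^2$, whence $K^2=-\frac13I$.

The operator $P_0$ is symmetric and anticommutes with $J$, so the same holds for $JP_0$ and
for $S$. Taking norms in \eqref{eqn:2.6} gives $P_0^2=I-E$. Therefore
$S^2=(bI-aJ)(bI+aJ)P_0^2=(1-c^2)(I-E)$.
\end{proof}

The quaternionic relations between $J$ and $\sqrt3K$ are well known; see for instance \cite{AD}.

\subsection{Hopf hypersurfaces}\label{sect:2.3}

Let $\nabla$ be the induced connection and $A$ the shape operator, so that
$\tilde\nabla_X\xi=-AX$. The Codazzi equation reads
\begin{equation}\label{eqn:2.7}
g\big((\nabla_XA)Y-(\nabla_YA)X,Z\big)=g\big(\tilde R(X,Y)Z,\xi\big).
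\end{equation}
Differentiating $U=-J\xi$ gives $\tilde\nabla_XU=JAX-G(X,\xi)$. In particular $\nabla_UU$ is
the tangential part of $JAU$. So $M$ is Hopf exactly when $AU=\alpha U$ for a function
$\alpha$, as observed in \cite{BBW}. In this case $A$ preserves $\Hol$, and we put
$B=(A-\alpha I)|_{\Hol}$.

The identity \eqref{eqn:2.8} below is the operator form of \cite[Lemma 2.1]{HY}, which is
taken there from \cite{HYZ2}. The Codazzi components in \eqref{eqn:2.9} also occur, in a
frame, in \cite[Section 3]{HY}. We prove both.

\begin{lemma}\label{lemma:2.2}
On a Hopf hypersurface,
\begin{equation}\label{eqn:2.8}
\tfrac16J(I-4E)=2BJB+\alpha(BJ+JB)-(BK+KB).
\end{equation}
Moreover, every local unit section $X$ of $\Hol$ with $AX=\mu X$ satisfies
\begin{equation}\label{eqn:2.9}
g(SX,X)=3\,U\mu.
\end{equation}
\end{lemma}

\begin{proof}
Let $X,Y\in\Hol$. Differentiating $AU=\alpha U$ and using $\nabla_XU=(JA-K)X$, we get
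$$
g((\nabla_XA)U,Y)=g(TX,Y),\qquad T:=B(K-JA)=BK-BJB-\alpha BJ.
$$
As $\nabla_XA$ is symmetric, \eqref{eqn:2.7} gives
$g(\tilde R(X,Y)U,\xi)=g((T-T^*)X,Y)$, where $T^*$ is the adjoint of $T$. On the other hand,
by \eqref{eqn:2.5} and \eqref{eqn:2.6},
\begin{align*}
g(\tilde R(X,Y)U,\xi)
&=-\tfrac16g(JX,Y)+\tfrac23\big[g(X,w)g(Y,Jw)-g(X,Jw)g(Y,w)\big]\\
&=-\tfrac16g\big(J(I-4E)X,Y\big).
\end{align*}
Thus $\frac16J(I-4E)=T^*-T$, which is \eqref{eqn:2.8}.

Now let $AX=\mu X$ with $|X|=1$. Then $g((\nabla_UA)X,X)=U\mu$ and
$g(TX,X)=(\mu-\alpha)\,g(KX-\mu JX,X)=0$. So \eqref{eqn:2.7} gives
$U\mu=g(\tilde R(U,X)X,\xi)$. Only the last bracket of \eqref{eqn:2.5} contributes to this,
and we obtain
\begin{align*}
3\,U\mu&=b\,g(PX,X)-g(Jw,X)g(X,w)-a\,g(JPX,X)+g(w,X)g(X,Jw)\\
&=g(SX,X).\qedhere
\end{align*}
\end{proof}

%========================================
\section{The proof of Theorem \ref{thm:1.1}}\label{sect:3}

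Assume that $M$ is a Hopf hypersurface with exactly two distinct principal curvatures
$\alpha$ and $\lambda$, where $AU=\alpha U$. At each point we have an orthogonal splitting
$$
\Hol=V\oplus W,\qquad A|_V=\lambda I,\quad A|_W=\alpha I,\quad V\ne0.
$$
Let $\Pi_V,\Pi_W$ be the orthogonal projections, so that $B=(\lambda-\alpha)\Pi_V$.
Since $B$ vanishes on $W$, \eqref{eqn:2.8} implies
\begin{equation}\label{eqn:3.1}
g\big(J(I-4E)X,Y\big)=0,\qquad X,Y\in W.
\end{equation}
The next two lemmas are linear algebra at a fixed point of $M$.

\begin{lemma}\label{lemma:3.1}
We have $\dim V=\dim W=2$ and $c>0$.
\end{lemma}

\begin{proof}
The operator $JK=-KJ$ is skew-symmetric, so its product with any symmetric operator has trace
zero. Multiplying \eqref{eqn:2.8} by $K$ and taking the trace therefore leaves
$0=2\tr(BJBK)+\frac23\tr B$. For the same reason, substituting $\Pi_V=I-\Pi_W$ gives
$\tr(\Pi_VJ\Pi_VK)=\tr(\Pi_WJ\Pi_WK)$. Consequently
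$$
\tr(\Pi_VJ\Pi_VK)=\tr(\Pi_WJ\Pi_WK)=-\frac{\dim V}{3(\lambda-\alpha)}\ne0.
$$
So the skew-symmetric operators $\Pi_VJ\Pi_V$ and $\Pi_WJ\Pi_W$ are both nonzero. Each has
rank at least $2$, which forces $\dim V=\dim W=2$. Finally, if $c=0$, then $E=0$ and
\eqref{eqn:3.1} would say that $\Pi_WJ\Pi_W=0$.
\end{proof}

Hence $E$ has two eigenspaces, the $J$-invariant planes $L=\Span\{w,Jw\}$ and $L'=\ker E$.

\begin{lemma}\label{lemma:3.2}
Define $C$ on $\Hol$ by $C=J$ on $L$ and $C=-J$ on $L'$. Then $C$ preserves $V$ and $W$.
Moreover, $c\le\frac12$.
\end{lemma}

\begin{proof}
Choose a unit vector $X_0\in W$. By Lemma \ref{lemma:2.1}, the orthonormal basis
$X_0$, $JX_0$, $\sqrt3KX_0$, $\sqrt3JKX_0$ identifies $\Hol$ with $\mathbb{H}$ in such a way
that $X_0=1$, and $J$ and $\sqrt3K$ are the left multiplications by $i$ and $j$. Then
$W=\Span\{1,m\}$ for a unit imaginary quaternion $m$.

Let $C'$ be the right multiplication by $m$. It is an orthogonal complex structure that
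commutes with $J$ and $K$. It preserves $W$, hence also $V$, so it commutes with $B$. By
\eqref{eqn:2.8} it then commutes with $E$. Thus $C'$ preserves the planes $L$ and $L'$, and
on each of them it equals $J$ or $-J$. The two signs are opposite, because $C'$ commutes with
$K$ and $J$ does not. So $C'=\pm C$, and the first assertion follows.

Write $X_0=X_1+X_2$ with $X_1\in L$ and $X_2\in L'$. Then \eqref{eqn:3.1}, applied to $X_0$
and $CX_0$, becomes $(1-4c^2)|X_1|^2=|X_2|^2$. As $X_0\ne0$, this requires $c\le\frac12$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:1.1}]
Since $c<1$, the relation $S^2=(1-c^2)(I-E)$ shows that $S$ is invertible and commutes with
$E$. So $S$ preserves $L$ and $L'$. As it anticommutes with $J$, it also anticommutes with
$C$, and hence
\begin{equation}\label{eqn:3.2}
g(SCX,CX)=-g(SX,X),\qquad X\in\Hol.
\end{equation}

By Lemma \ref{lemma:3.1}, $\lambda=\alpha+\frac12\tr B$ is smooth and $V,W$ are smooth
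distributions. By \eqref{eqn:2.9}, at a given point $g(SX,X)$ takes the same value on all unit
vectors of $V$, and likewise on all unit vectors of $W$. Since $C$ preserves $V$ and $W$,
\eqref{eqn:3.2} shows that both values are zero. Polarizing, we obtain
$$
SV\subset W,\qquad SW\subset V.
$$
Therefore $W$ is invariant under $S^2$, and so under $E$. It then contains an eigenvector $X$
of $E$, which lies in $L$ or in $L'$, and it also contains $CX=\pm JX$. Thus $W=L$ or $W=L'$,
and $S$ preserves $W$. But now $SW\subset V\cap W=0$, although $S$ is invertible. This
contradiction proves the theorem.
\end{proof}

%========================================
\section{Examples of Hopf hypersurfaces in $\NK$}\label{sect:4}

Every surface in the unit sphere $\Sp^3$ gives rise to a Hopf hypersurface. By
\eqref{eqn:2.2}, the map $(p,q)\mapsto q$ is a Riemannian submersion, so the following
computation is an instance of O'Neill's formulas \cite{ON}. We carry it out directly.

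\begin{proposition}\label{prop:4.1}
Let $\Sigma\subset\Sp^3$ be a surface with principal curvatures $k_1,k_2$. Then the
hypersurface $\Sp^3\times\Sigma$ satisfies $AU=0$, and its shape operator has characteristic
polynomial
\begin{equation}\label{eqn:4.1}
\tau\,\big(\tau^2-k_1\tau-\tfrac1{12}\big)\big(\tau^2-k_2\tau-\tfrac1{12}\big).
\end{equation}
It has three distinct principal curvatures where $k_1=k_2$, and five where $k_1\ne k_2$.
\end{proposition}

\begin{proof}
Write the unit normal of $\Sigma$ at $q$ as $qn$, with $n:\Sigma\to\Sp^2$. For $v\perp n$ we
have $\langle vn,v\rangle=0$, so the second fundamental form of $\Sigma$ is
$$
h_\Sigma(qv,qv)=-\langle qvn+q\,dn(qv),qv\rangle=-\langle dn(qv),v\rangle.
$$
The tangent vectors of $\Sp^3\times\Sigma$ are the $(u,v)$ with $v\perp n$. By
\eqref{eqn:2.2} and \eqref{eqn:2.1}, $\xi=(\frac12n,n)$ and $U=-\frac{\sqrt3}2(n,0)$.

Fix a point and a tangent vector $X=(u,v)$ there. Extend $X$ to a left-invariant field, and
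let $Z$ be the left-invariant field that equals $\xi$ at this point. Then
$$
\tilde\nabla_X\xi=\big(\tfrac12dn(qv),dn(qv)\big)+\tilde\nabla_XZ,\qquad
[Z,X]=(n\times u,\,2n\times v).
$$
Since $g$ is left-invariant, $|X|$ is constant, and so $g(\tilde\nabla_XZ,X)=-g([Z,X],X)$.
Using \eqref{eqn:2.2}, we find
$$
g(AX,X)=-\langle dn(qv),v\rangle+g([Z,X],X)
=h_\Sigma(qv,qv)-\tfrac23\langle n\times v,u\rangle.
$$

Let $qe_1,qe_2$ be orthonormal principal directions of $\Sigma$. The vectors
$X_i=(\frac12e_i,e_i)$, $Y_i=\frac{\sqrt3}2(n\times e_i,0)$ and $U$ form an orthonormal basis
of the tangent space. For $X=\sum_i(x_iX_i+y_iY_i)+zU$ the last formula reads
$g(AX,X)=\sum_i(k_ix_i^2-\frac1{\sqrt3}x_iy_i)$. Hence $AU=0$, and $A$ acts on
$\Span\{X_i,Y_i\}$ by the matrix
$$
\begin{pmatrix}k_i&-\frac1{2\sqrt3}\\[1mm]-\frac1{2\sqrt3}&0\end{pmatrix}.
$$
This gives \eqref{eqn:4.1}. Each quadratic factor has two distinct nonzero roots, and the two
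factors have a common root only if $k_1=k_2$.
\end{proof}

\begin{remark}\label{rem:4.1}
On $\Sp^3\times\Sigma$ we have $\Hol=\{(u,v):u,v\perp n\}$, which is $P$-invariant. By
\eqref{eqn:2.3}, $d\F_1$ and $d\F_2$ anticommute with $J$ and carry such subspaces to
subspaces of the same form. Taking for $\Sigma$ a round sphere, we see that $f_r,f_r',f_r''$
are Hopf and satisfy all the hypotheses of Theorem \ref{thm:1.2}.
\end{remark}

%========================================
\section{The proof of Theorem \ref{thm:1.2}}\label{sect:5}

\subsection{Hypersurfaces with $P$-invariant holomorphic distribution}\label{sect:5.1}

The product structure found in \cite{Dj,YZH} is a direct consequence of the integrability of
$TM$. No assumption on the principal curvatures is needed.

\begin{proposition}\label{prop:5.1}
If $P\Hol=\Hol$, then locally one of $M$, $\F_1(M)$, $\F_2(M)$ is an open part of
$\Sp^3\times\Sigma$ for a surface $\Sigma\subset\Sp^3$.
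\end{proposition}

\begin{proof}
The plane $\Span\{\xi,U\}$ is invariant under $J$ and $P$. Since $PJ=-JP$, the restriction of
$P$ to it is a reflection. Its fixed line is spanned by a vector $(n,n)$, where $n$ is locally
a smooth map from $M$ to $\Sp^2$. As $J(n,n)=\frac1{\sqrt3}(n,-n)$, both components of $\xi$
are multiples of $n$. By \eqref{eqn:2.2} there are smooth functions $s,t$, with no common
zero, such that
$$
TM=\{(u,v):\ \langle n,su+tv\rangle=0\}.
$$
In terms of the $\mathrm{Im}\,\mathbb{H}$-valued $1$-forms $\theta_1=\bar p\,dp$ and
$\theta_2=\bar q\,dq$, this says that
\begin{equation}\label{eqn:5.1}
\langle n,s\theta_1+t\theta_2\rangle=0\quad\text{on } M.
\end{equation}

At a given point choose orthonormal $e_1,e_2$ with $e_1\times e_2=n$. We evaluate the exterior
derivative of \eqref{eqn:5.1} on the two tangent vectors $X_i=(te_i,-se_i)$. The term
containing $dn$ vanishes, because $(s\theta_1+t\theta_2)(X_i)=0$. The terms containing $ds$
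and $dt$ vanish, because $\theta_j(X_i)\perp n$. By the Maurer--Cartan equation
$d\theta_j(X,Y)=-2\,\theta_j(X)\times\theta_j(Y)$, what remains is
$$
0=\big\langle n,\ s\,d\theta_1(X_1,X_2)+t\,d\theta_2(X_1,X_2)\big\rangle=-2st(s+t).
$$
Thus at each point exactly one of $s$, $t$, $s+t$ is zero, and by continuity it is the same
one at nearby points.

Accordingly, $TM$ contains all vectors $(u,0)$, or all $(0,u)$, or all $(u,u)$. By
\eqref{eqn:2.3}, applying $\F_1$ in the second case or $\F_2$ in the third brings us to the
first. In that case the restriction of $(p,q)\mapsto q$ to $M$ has constant rank $2$. Its
image is locally a surface $\Sigma$, and $M$ is locally open in $\Sp^3\times\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1.2}}\label{sect:5.2}

By Proposition \ref{prop:5.1}, $M$ is locally an open part of $\F(\Sp^3\times\Sigma)$, where
$\F$ is the identity, $\F_1$ or $\F_2$. Since $\F$ is an isometry and $M$ has three distinct
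principal curvatures, Proposition \ref{prop:4.1} shows that $\Sigma$ is totally umbilical.
So $\Sigma$ is locally part of a round sphere
$$
\{z(\sqrt{1-r^2}+ry):\ y\in\Sp^2\},\qquad z\in\Sp^3,\quad 0<r\le1.
$$
Hence $M$ is locally given by $\F\circ\F_{1z1}\circ f_r$. Finally,
$$
\F_1\circ\F_{1z1}=\F_{z11}\circ\F_1,\qquad \F_2\circ\F_{1z1}=\F_{1z1}\circ\F_2.
$$
Therefore, up to an isometry $\F_{abc}$, $M$ is locally given by $f_r$, $f_r'$ or $f_r''$.\qed

\end{document}
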